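\documentclass[aps,pra,10pt,amsmath,twocolumn]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\bk}[1]{\left(#1\right)}
\newcommand{\Bk}[1]{\left[#1\right]}
\newcommand{\Cu}{C_\uparrow}
\newcommand{\Cd}{C_\downarrow}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Ultimate limits of cavity quantum electro-optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laser cooling of a microwave mode through a lossy electro-optic cavity is optimized over all optical control strategies, including pulsed pumps, non-Gaussian light, and coherent or measurement-based feedback. I show that the time-averaged occupation number $n$ always obeys $N-n\le Cn(n+1)$, where $N$ is the thermal occupation number and $C$ is the cooperativity defined by the intrinsic optical loss. The bound holds without linearizing the interaction. In the undepleted-pump regime, a coherent scheme approaches it at any ratio of the optical and microwave decay rates. I also find the least optical dissipation needed for pulsed cooling and the optimal Einstein-Podolsky-Rosen and back-action-evading variances. The results apply equally to opto-mechanics.
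\end{abstract}

\maketitle

\section{Introduction}
Tsang proposed that sideband pumping of a cavity electro-optic modulator can cool a microwave mode, entangle it with light, and measure one of its quadratures without back-action \cite{tsang}. Electro-optic back-action and entanglement have since been observed \cite{experiments}. His cooling scheme divides the thermal occupation number $N$ by at most $1+C$, where $C$ is the cooperativity. It also saturates at strong coupling and has a floor set by down-conversion. Many remedies are now known from opto-mechanics. Injected \cite{injected} or intracavity \cite{intracavity} squeezing cancels the down-conversion, which restores $N/(1+C)$ at weak coupling. Pulsed control helps at strong coupling \cite{pulsed}, and feedback can be based on measurements \cite{feedback} or be coherent \cite{hamerly}. Combining both kinds of squeezing gives much larger cooling rates in a cavity without intrinsic loss, with the lossy case left open \cite{zheng}. Since the light lost inside the cavity is what loads a cryogenic device, it is important to know how far such improvements can go when that loss is fixed.

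In this paper, I solve this optimization problem for cooling, for Einstein-Podolsky-Rosen (EPR) correlations, and for quadrature measurements. The closest prior work is that of Hamerly and Mabuchi, who optimized linear coherent controllers numerically and found that they can outperform measurements \cite{hamerly}. Cooling limits have also been given for a bounded interaction \cite{wang}, for Gaussian measurement feedback \cite{kumasaki}, and for two oscillators sharing a cavity \cite{darvishi}. To my knowledge, the exact optimum over arbitrary controllers of a lossy cavity has not been found before. The main novelty here is a bound that covers all such controllers, together with schemes that meet it. The bound adapts ideas from nonlinear filtering \cite{bobrovsky}, lossy quantum metrology \cite{metrology}, and Cram\'er-Rao bounds with asymmetric operator ordering \cite{yuen}. The schemes combine parametrically enhanced coupling \cite{enhanced} with projection by strong damping \cite{zanardi}.

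\section{\label{formalism}Formalism}
Let $b$ be the microwave annihilation operator in the frame rotating at its frequency $\omega_b$, let $a_j$ be the optical annihilation operators, and set $\hbar=1$. The interaction is
\begin{align}
H&=bF^\dagger+b^\dagger F,&
F^\dagger&=\sum_{j,k}M_{jk}(t)a_j^\dagger a_k .
\end{align}
The single-mode device of Ref.~\cite{tsang} and the resonant terms of its three-mode device correspond to
\begin{align}
F^\dagger&=-ge^{-i\omega_bt}a^\dagger a,
\label{single}\\
F^\dagger&=-g\bk{a_+^\dagger a+a^\dagger a_-},
\label{three}
\end{align}
respectively. Deleting $a_-$ gives a two-mode device. The state of the device and its controller obeys $\dot\rho=\cL_t\rho$, with
\begin{align}
\cL_t\rho&=-i[H,\rho]+\sum_j\kappa_j\cD[a_j]\rho+\cK_t\rho
\nonumber\\&\quad
+\gamma(N+1)\cD[b]\rho+\gamma N\cD[b^\dagger]\rho .
\label{master}
\end{align}
Here $\cD[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$, $\gamma$ is the microwave decay rate, and $\kappa_j>0$ is the \emph{intrinsic} optical decay rate into a vacuum reservoir that the controller cannot access.

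Everything else belongs to $\cK_t$, which can be any Lindblad generator whose adjoint satisfies
\begin{align}
\cK_t^\dagger\bk{[Z,b^\dagger]}=[\cK_t^\dagger(Z),b^\dagger].
\label{controller}
\end{align}
This admits arbitrary dynamics of the optical modes jointly with any auxiliary quantum system. Detunings, pumps, coupling ports, nonlinear media, memories, and detectors are thus included. It also admits microwave drives that depend on a measurement record, in which case $Z$ is diagonal in the record. It excludes parametric driving of the microwave mode and extra microwave reservoirs. As usual in quantum optics, I assume that the expectation values below are finite and can be differentiated using Eq.~(\ref{master}).

Define $P_j\equiv\sum_kM_{jk}a_k$ and $Q_j\equiv\sum_kM_{kj}^*a_k$, and write $\|O\|^2\equiv\avg{O^\dagger O}$. The up-conversion and down-conversion cooperativities at time $t$ are
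\begin{align}
\Cu&\equiv\sum_j\frac{4\|P_j\|^2}{\kappa_j\gamma},&
\Cd&\equiv\sum_j\frac{4\|Q_j\|^2}{\kappa_j\gamma}.
\end{align}
For the specific devices above I take $\kappa_j=\kappa$, so that
\begin{align}
\Cu,\Cd\le C\equiv\frac{4g^2n_a}{\kappa\gamma},
\quad
n_a\equiv\sum_j\avg{a_j^\dagger a_j}.
\label{C}
\end{align}
Fixing $C$ therefore fixes the rate $\kappa n_a$ at which photons are lost.

All lower bounds below are derived for the nonlinear model. The schemes that approach them use undepleted classical pumps of amplitude $\alpha$, as in Ref.~\cite{tsang}. This is the limit $g\to0$ at fixed $g\alpha$, in which the fluctuations contribute negligibly to $n_a$. The derivation of the bounds also applies in that limit, with $P_j$ and $Q_j$ replaced by their means.

\section{\label{bound}Bound on microwave fluctuations}
The idea is that a controller cannot make the system forget a microwave displacement without picking up noise from the optical loss. Fix a time $T$, a number $0<s<1$, and an operator $Z_T$ with $[Z_T,b^\dagger]=1$. Propagate it backward according to $\dot Z=-\cL_t^\dagger Z$, and define, in the state at time $t$,
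\begin{align}
q&\equiv\avg{[Z,b^\dagger]},&
S&\equiv s\avg{ZZ^\dagger}+(1-s)\avg{Z^\dagger Z}.
\end{align}
The derivative of the response $q$ is the mean of $\cL_t^\dagger([Z,b^\dagger])-[\cL_t^\dagger Z,b^\dagger]$. The optical loss and the controller drop out of this difference. The terms $\cD[b]$ and $\cD[b^\dagger]$ give $[Z,b^\dagger]/2$ and $-[Z,b^\dagger]/2$, and the Hamiltonian gives $i[Z,[H,b^\dagger]]$ by the Jacobi identity. Hence
\begin{align}
\dot q&=\frac{\gamma}{2}q+h,&
h&\equiv i\avg{[Z,F^\dagger]}.
\label{qdot}
\end{align}
Any Lindblad generator with jump operators $L$ obeys
\begin{align}
&\cL^\dagger(Z^\dagger Z)-\cL^\dagger(Z^\dagger)Z-Z^\dagger\cL^\dagger(Z)
\nonumber\\&\qquad
=\sum_L[L,Z]^\dagger[L,Z],
\end{align}
so that
\begin{align}
\dot S=\sum_L\Bk{s\|[L,Z^\dagger]\|^2+(1-s)\|[L,Z]\|^2}.
\label{Sdot}
\end{align}
Every term is nonnegative, and I discard those of the controller. Both $\|[b,Z^\dagger]\|$ and $\|[b^\dagger,Z]\|$ are at least $|q|$, so the microwave reservoir contributes at least $\gamma[s(N+1)+(1-s)N]|q|^2$. Denoting the contribution of the optical loss by $\sigma$,
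\begin{align}
\dot S&\ge\gamma D|q|^2+\sigma,& D&=N+s.
\label{Sbound}
\end{align}
To relate $h$ to $\sigma$, use
\begin{align}
[Z,F^\dagger]=\sum_j\bk{[Z,a_j^\dagger]P_j+Q_j^\dagger[Z,a_j]}.
\end{align}
The Cauchy-Schwarz inequality, applied to each mean and then to the sum, gives
\begin{align}
|h|&\le\sum_j\bk{\|[a_j,Z^\dagger]\|\,\|P_j\|+\|Q_j\|\,\|[a_j,Z]\|}
\nonumber\\
&\le\sqrt{\gamma R\sigma},
\qquad
R=R_s\equiv\frac{\Cu}{4s}+\frac{\Cd}{4(1-s)}.
\label{hbound}
\end{align}

Now let $W>0$ solve the Riccati equation
\begin{align}
\dot W=\gamma\bk{D-W-RW^2}.
\label{riccati}
\end{align}
Equations (\ref{qdot}), (\ref{Sbound}), and (\ref{hbound}) imply
\begin{align}
\frac{d}{dt}\bk{S-W|q|^2}
&\ge\sigma+\gamma RW^2|q|^2-2W|q||h|
\nonumber\\
&\ge\bk{\sqrt\sigma-\sqrt{\gamma R}\,W|q|}^2\ge0.
\end{align}
Instantaneous control operations obeying Eq.~(\ref{controller}) preserve this monotonicity, because they leave $q$ unchanged and cannot reduce $S$, by the operator Schwarz inequality. If $S\ge W|q|^2$ initially, then $q(T)=1$ gives
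\begin{align}
S(T)\ge W(T).
\label{key}
\end{align}
For any initial state, $|q|\le\|Z^\dagger\|\,\|b^\dagger\|+\|b\|\,\|Z\|$, so one can take $1/W(0)=\|b^\dagger\|^2/s+\|b\|^2/(1-s)$. The function $W$ is then independent of $T$ and $Z_T$.

To allow for arbitrary time dependence, note that $J\equiv1/W$ obeys
\begin{align}
\dot J=\gamma\bk{J+R-DJ^2}.
\label{J}
\end{align}
Averaging over $[0,T]$ and using $J(T)>0$ and $\overline{J^2}\ge\bar J^2$ yields $D\bar J^2\le\bar J+\bar R+J(0)/(\gamma T)$. Since $\bar W\ge1/\bar J$, the limit $T\to\infty$ gives
\begin{align}
\bar W\ge w(D,\bar R)\equiv\frac{2D}{1+\sqrt{1+4D\bar R}},
\label{average}
\end{align}
where $w$ is the positive root of $D-w=\bar Rw^2$. From here on, except in Sec.~\ref{pulse}, cooperativities and variances denote long-time averages, which include steady-state values. If the averages do not converge, the upper limit is meant for cooperativities and the lower limit for variances.

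\section{\label{engineering}Engineering the optical mode}
All the optimal schemes rely on one construction. Let $a_j$ now denote the fluctuations in the linearized model. For any real numbers $\mu_j$ and $\nu_j$, a controller can effect the substitution
\begin{align}
a_j\to\mu_jc+\nu_jc^\dagger
\label{substitution}
\end{align}
in both the Hamiltonian and the loss terms, where $c$ is a single bosonic mode.

To see this, add an auxiliary mode $a'$ and define
\begin{align}
c\equiv\sum_j\bk{\mu_ja_j-\nu_ja_j^\dagger}+\mu'a'-\nu'a'^\dagger,
\end{align}
with $\mu'$ and $\nu'$ chosen so that $[c,c^\dagger]=1$. Complete $c$ to a canonical set of modes $c,d_1,d_2,\dots$. Since $[a_j,c^\dagger]=\mu_j$ and $[c,a_j]=\nu_j$, the two sides of Eq.~(\ref{substitution}) differ by a combination of the $d_l$ and $d_l^\dagger$. Let the controller apply the damping $\Lambda\sum_l\cD[d_l]$.

The quadrature covariance matrix obeys $\dot{\mathsf V}=\mathsf{AV}+\mathsf{VA}^{T}+\mathsf D$. Assign $b$ and $c$ to block 1 and the $d_l$ to block 2. The commutator matrix is block diagonal, so $\mathsf A_{11}$ and $\mathsf D_{11}$ are exactly those of the substituted model. The rate $\Lambda$ appears only as a term $-\Lambda/2$ in $\mathsf A_{22}$ and as vacuum noise in $\mathsf D_{22}$. On any finite interval, the block equations then give $\mathsf V_{22}=O(1)$ and $\mathsf V_{12}=O(1/\Lambda)+O(e^{-\Lambda t/2})$. Block 2 enters the equation for $\mathsf V_{11}$ only through $\mathsf V_{12}$, so $\mathsf V_{11}$ follows the substituted model with an error $O(1/\Lambda)$.

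If $\mathsf A_{11}$ is stable, so is $\mathsf A$ for large $\Lambda$, because its eigenvalues either tend to those of $\mathsf A_{11}$ or equal $-\Lambda/2+O(1)$. The stationary block equations give the same estimates for the steady state. I take $\Lambda\to\infty$ before any other limit in the schemes below.

\section{\label{cooling}Optimal cooling}
Choosing $Z_T=b$ gives $S(T)=\avg{b^\dagger b}+s$. By Eqs.~(\ref{key}) and (\ref{average}), the average occupation number $n$ satisfies
\begin{align}
N-n\le R_s(n+s)^2
\quad\textrm{for all }0<s<1.
\label{family}
\end{align}
For $N>0$, the limit $s\to0$ excludes $n=0$. Suppose that $\Cu,\Cd>0$, and choose $m>0$ and $s$ such that
\begin{align}
\frac{s}{1-s}&=\sqrt{\frac{\Cu m}{\Cd(m+1)}},& 2m+s&=n.
\label{choice}
\end{align}
This is possible because the first condition makes $2m+s$ run continuously from zero to infinity with $m$. Writing $m+s=s(m+1)+(1-s)m$, one finds
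\begin{align}
4R_s(m+s)=G(m)\equiv\Bk{\sqrt{\Cu(m+1)}+\sqrt{\Cd m}}^2 .
\label{G}
\end{align}
Since $n+s=2(m+s)=2(n-m)$, Eq.~(\ref{family}) becomes $N-n\le G(m)(n-m)$. Every controller therefore obeys
\begin{align}
n\ge\min_{m\ge0}\frac{N+G(m)m}{1+G(m)}.
\label{general}
\end{align}
Equation (\ref{family}) remains true if $\Cu$ or $\Cd$ is increased, so the result extends by continuity to the cases where one of them vanishes.

To reach this bound, consider the linearized coupling
\begin{align}
F^\dagger=\frac{i}{2}\sqrt{\kappa\gamma}\bk{\sqrt{\Cu}\,a_+^\dagger+\sqrt{\Cd}\,a_-}.
\label{linear}
\end{align}
With suitable mode phases, this describes the three-mode device pumped on its center mode, for which $\Cu=\Cd=C$. After relabeling, it also describes the two-mode device with the pump divided between its modes, for which $\Cu+\Cd=C$. Any constant in $F$ is canceled by a microwave drive. Now substitute
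\begin{align}
\sqrt\kappa\,a_+&\to\sqrt{\kappa_c(m+1)}\,c,&
\sqrt\kappa\,a_-&\to\sqrt{\kappa_cm}\,c^\dagger,
\label{coolsub}
\end{align}
where $\kappa_c>0$ is arbitrary. The optical loss turns into a reservoir for $c$ with decay rate $\kappa_c$ and occupation number $m$. The Langevin equations are
\begin{align}
\dot b&=-g_cc-\frac\gamma2b+\sqrt\gamma B,
\label{lb}\\
\dot c&=g_cb-\frac{\kappa_c}{2}c+\sqrt{\kappa_c}A,
\label{lc}
\end{align}
where $4g_c^2=\kappa_c\gamma G(m)$ and the white noises $A$ and $B$ have occupation numbers $m$ and $N$. These equations are stable and have the form solved in Ref.~\cite{tsang}. At steady state,
\begin{align}
\gamma(N-n)=\frac{4g_c^2\bk{n-\avg{c^\dagger c}}}{\kappa_c+\gamma}
=\kappa_c\bk{\avg{c^\dagger c}-m},
\end{align}
which gives
\begin{align}
n&=\frac{N+G'm}{1+G'},&
G'&\equiv\frac{G}{1+(\gamma/\kappa_c)(1+G)}.
\label{finite}
\end{align}
The controller can raise $\kappa_c$ without lowering $G$. As $\kappa_c\to\infty$, $G'\to G$, so Eq.~(\ref{general}) is the exact optimum for any $\kappa$, $\gamma$, and pump strength.

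For the single-mode device, substitute $\sqrt\kappa\,a\to\sqrt{\kappa_c}(\sqrt{m+1}\,c+\sqrt m\,c^\dagger)$ and add the control Hamiltonian $\omega_bc^\dagger c$. In the rotating frame of $c$, and up to its phase, the model differs from Eqs.~(\ref{lb}) and (\ref{lc}) with $\Cu=\Cd=C$ only by terms oscillating at $2\omega_b$. The bound, valid at any $\omega_b$, is thus approached in the rotating-wave limit $\omega_b\gg\kappa_c\gg\gamma(1+G)$. The sidebands of the bare cavity need not be resolved.

\section{Effect of down-conversion on the cooling limit}
Using Eq.~(\ref{C}) and $s=n/(2n+1)$ in Eq.~(\ref{family}), I obtain the central result,
\begin{align}
N-n\le Cn(n+1),
\label{main}
\end{align}
or equivalently
\begin{align}
n\ge n_*\equiv\frac{2N}{1+C+\sqrt{(1+C)^2+4CN}}.
\label{nstar}
\end{align}
The single-mode and three-mode schemes approach $n_*$ with
\begin{align}
m&=\frac{n_*^2}{2n_*+1},& G&=C(2n_*+1).
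\end{align}
The optimal $m$ is never zero for $N>0$. Canceling the down-conversion heating is therefore not the best strategy, because a small amount of it buys a larger damping rate through the cross term in Eq.~(\ref{G}). The advantage over ideal sideband cooling is
\begin{align}
\frac{N/(1+C)}{n_*}=1+\frac{Cn_*}{1+C},
\end{align}
which is about $\sqrt{N/C}$ for $1\ll C\ll N$. Reaching $n=1$ requires $C=(N-1)/2$, half of the sideband value.

There is a further gain at strong coupling. Ordinary sideband cooling with total optical linewidth $\gamma_a$ gives $n=N/(1+G_{\rm sb})$, where \cite{tsang}
\begin{align}
G_{\rm sb}=\frac{4g^2n_a\gamma_a}{\gamma(\gamma_a^2+\gamma\gamma_a+4g^2n_a)}
\le\frac{g\sqrt{n_a}}{\gamma}.
\end{align}
Even with the best $\gamma_a$, that occupation number falls only as $n_a^{-1/2}$, whereas $n_*$ falls as $n_a^{-1}$.

The bound also limits what squeezing can do in the lossy case left open in Ref.~\cite{zheng}. A linear scheme without back-action heating has $n=N/(1+G)$ for all $N$, and Eq.~(\ref{main}) with $N\to0$ forces $G\le C$.

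For the two-mode device, $\Cu+\Cd=C$, and the best division of the pump gives $G=C(2m+1)$. Maximizing $G(n-m)$ shows that the optimum obeys $N-n=Cn$ for $n\le1/2$ and $N-n=C(2n+1)^2/8$ for $n\ge1/2$. Both right sides are smaller than $Cn(n+1)$ for $n>0$. The third mode, which is parasitic in Ref.~\cite{tsang}, thus strictly improves the best possible cooling.

\section{\label{pulse}Pulsed cooling}
A pulse can take the occupation number below its average for a short time. Let the microwave mode start in equilibrium with $N>0$, uncorrelated with everything else, and define the pulse area
\begin{align}
E\equiv\frac{\gamma}{4}\int_0^TC\,dt
=\frac{g^2}{\kappa^2}\int_0^T\kappa n_a\,dt .
\end{align}
The last integral is the mean number of photons lost.

The initial state obeys $(N+1)\rho b^\dagger=Nb^\dagger\rho$, so $\avg{Zb^\dagger}=(N+1)q$ and $\avg{b^\dagger Z}=Nq$. The Cauchy-Schwarz inequality then gives $S\ge(N+s)|q|^2$, and one can take $W(0)=D$. Equation (\ref{riccati}) keeps $W\le D$, so Eq.~(\ref{J}) implies $\dot J\le\gamma R_s$. The occupation number $n$ at time $T$ therefore obeys
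\begin{align}
\frac{1}{n+s}-\frac{1}{N+s}\le\frac{E}{s(1-s)}.
\end{align}
Choosing $s^2/(1-s)^2=nN/[(n+1)(N+1)]$, or $s\to0$ if $n=0$, leads to
\begin{align}
E\ge\frac{\sqrt{N(n+1)}-\sqrt{n(N+1)}}{\sqrt{N(n+1)}+\sqrt{n(N+1)}}.
\end{align}
For $E<1$ and any pulse duration, this means
\begin{align}
n\ge\frac{N(1-E)^2}{(1+E)^2+4EN}.
\label{npulse}
\end{align}

Short pulses, $\gamma T\to0$, approach this bound in the three-mode device. Use a constant center pump and Eq.~(\ref{coolsub}) with a shaped $\kappa_c(t)$, in the spirit of Ref.~\cite{cirac}. Let $x\equiv E(\sqrt{m+1}+\sqrt m)^2<1$, so that $g_c^2=\kappa_cx/T$. Let $f(t)$ rise linearly from $f_0\equiv(1-x)/(1+x)$ to $1$, and set
\begin{align}
p^2\equiv(f-f_0)(1-f),\quad
\lambda^2\equiv\frac{1-f_0^2}{T},\quad
\kappa_c=\frac{\lambda^2}{p^2}.
\end{align}
Then $g_cp=\dot f$ and $2p\dot p=\lambda^2-2f\dot f$, and Eqs.~(\ref{lb}) and (\ref{lc}) without the microwave reservoir give
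\begin{align}
\frac{d}{dt}(fb-pc)=-\lambda A.
\end{align}
Since $p$ vanishes at both ends of the pulse,
\begin{align}
n&=f_0^2N+(1-f_0^2)m
\nonumber\\
&=\frac{N(1-x)^2+(x-E)^2/E}{(1+x)^2}.
\end{align}
This equals the right side of Eq.~(\ref{npulse}) when $(1-x)/(x-E)=(1+E)/(2EN)$.

The divergence of $\kappa_c$ is avoided by running the scheme on $[\epsilon,T-\epsilon]$, with $c$ initially in vacuum. The error vanishes with $\epsilon$ because the passive dynamics keeps both occupation numbers at or below $\max(N,m)$. On that interval $\kappa_c$ can be approximated by steps, with a Gaussian control unitary mapping the old modes $c,d_l$ to the new ones at each step.

Letting $E\to1$ shows that the least cost of resetting the microwave mode to vacuum is $(\kappa/g)^2$ lost photons, whatever the initial temperature. A perfect swap between the microwave mode and an optical mode can perform this reset, so it costs at least as much when used for that purpose.

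\section{Entanglement and back-action-evading measurements}
Define $X_b\equiv b+b^\dagger$ and $Y_b\equiv-i(b-b^\dagger)$. The error in inferring $X_b$ is
\begin{align}
v_X\equiv\inf_K\avg{(X_b-K)^2},
\end{align}
where $K$ is any observable of the optical modes and the controller, including stored output light and measurement records. Define $v_Y$ likewise. Squeezing of $X_b$, conditional or not, requires $v_X<1$, and Reid's criterion for EPR entanglement is $v_Xv_Y<1$ \cite{reid}.

Repeat Sec.~\ref{bound} with $Z_T=X_b-K$, $s=1/2$, and the real parts of $q$ and $h$. Because $Z$ is Hermitian, all four microwave terms of Eq.~(\ref{Sdot}) can be used, so $D=2N+1$. Also $\operatorname{Re}h=i\avg{[Z,F+F^\dagger]}/2$, which replaces both $P_j$ and $Q_j$ by $(P_j+Q_j)/2$. The case of $Y_b$ follows by rotating the phase of $b$. Hence
\begin{align}
v_{X,Y}&\ge w(2N+1,C_{X,Y}),&
C_{X,Y}&\equiv\sum_j\frac{\|P_j\pm Q_j\|^2}{\kappa_j\gamma}.
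\end{align}
For the three-mode device,
\begin{align}
C_{X,Y}=\frac{g^2}{\kappa\gamma}\bk{2\|a\|^2+\|a_-\pm a_+\|^2}\le\frac C2,
\end{align}
and therefore
\begin{align}
v_X,v_Y\ge v_*\equiv\frac{2(2N+1)}{1+\sqrt{1+2C(2N+1)}}.
\label{vstar}
\end{align}

Both bounds can be approached in the same steady state. Pump the center mode and substitute $a_+\to-\mu c^\dagger$ and $a_-\to-\mu c$ in Eq.~(\ref{linear}). With $\chi\equiv\mu\sqrt{\kappa\gamma C}$ and vacuum noises $A_1$ and $A_2$,
\begin{align}
\dot b&=\chi c^\dagger-\frac\gamma2b+\sqrt\gamma B,
\\
\dot c^\dagger&=\chi b+\mu\sqrt\kappa\bk{A_1+A_2^\dagger}.
\end{align}
Let $r\equiv\gamma Cv_*/2$ and $\zeta^2\equiv r/(r+\gamma/2)$, and choose $\mu$ so that $\zeta\chi=r$. Then $u\equiv b-\zeta c^\dagger$ obeys the closed equation
\begin{align}
\dot u=-\bk{\frac\gamma2+r}u+\sqrt\gamma B-\frac{r}{\sqrt{\gamma C}}\bk{A_1+A_2^\dagger}.
\end{align}
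Its quadratures $X_b-\zeta X_c$ and $Y_b+\zeta Y_c$ each relax to the variance
\begin{align}
\frac{2N+1+Cv_*^2/2}{1+Cv_*}=v_*.
\label{attain}
\end{align}
The remaining variable grows, since the drift of $c^\dagger$ is $\chi u+rc^\dagger$. To stabilize it, measure both quadratures of $c$ at a small rate $\theta$. This adds diffusion of order $\theta$ and yields a record $I$ equal to $c^\dagger$ plus white noise. Apply the drives $-2rI$ to $c^\dagger$ and $-2r\zeta I$ to $b$. They cancel in $u$, and the drift eigenvalues become $-(\gamma/2+r)$ and $-r$. A steady state thus exists for every $\theta>0$, with both errors at most $v_*+O(\theta)$. Its occupation numbers grow as $\theta\to0$.

For a single quadrature, the bound is met by a known scheme, namely double-sideband pumping with homodyne feedback \cite{clerk,tsang}. Equal real pumps in $a_\pm$ and the substitution $\sqrt\kappa\,a\to\sqrt{\kappa_c}\,c$ give $H=-g_cX_cX_b$, now with $g_c^2=\kappa_c\gamma C/8$. Add an output port for $c$ with rate $\kappa_c$, so that
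\begin{align}
\dot Y_c=2g_cX_b-\kappa_cY_c+\sqrt{\kappa_c}(\eta_1+\eta_2),
\end{align}
where $\eta_1$ and $\eta_2$ are the vacuum quadratures of the loss and the port. For large $\kappa_c$, the homodyne current $I=\sqrt{\kappa_c}Y_c-\eta_2$ tends to $\sqrt{\gamma C/2}\,X_b+\eta_1$. Driving $X_b$ with $-v_*\sqrt{\gamma C/2}\,I$ gives it the unconditional variance in Eq.~(\ref{attain}). A critically coupled, broadband back-action-evading measurement is therefore optimal for this task, even against arbitrary nonclassical probes.

Since $v_*<1$ is equivalent to $C>4N$, this condition is necessary and sufficient for the three-mode device to sustain either microwave squeezing or EPR correlations in the above sense. Weaker forms of entanglement are not excluded below this threshold.

\section{Experimental feasibility}
The full construction of Sec.~\ref{engineering} requires strong damping of squeezed modes, but it is unnecessary when $\omega_b\gg\kappa\gg\gamma(1+G)$. One can then take $\kappa_c=\kappa$ in the single-mode scheme, so that $c=\sqrt{m+1}\,a-\sqrt m\,a^\dagger$ and there are no modes $d_l$. Up to a constant, the whole controller is the Hamiltonian
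\begin{align}
\omega_b\Bk{(2m+1)a^\dagger a-\sqrt{m(m+1)}\bk{a^2+a^{\dagger2}}}.
\end{align}
This is the detuned parametric drive studied in Refs.~\cite{intracavity,enhanced}, set for the optimal $m$ rather than for zero heating. Equation (\ref{main}) shows that a more elaborate controller has little to add in this regime.

Consider the projected values $g=2\pi\times5$~kHz and $\omega_b=2\pi\times9$~GHz of Ref.~\cite{tsang}, and treat its linewidth $2\pi\times40$~MHz as intrinsic. Assume $\gamma=2\pi\times90$~kHz and a temperature of 4~K, so that $N\approx8.8$. The optimum for $n_*=1$ is
\begin{align}
C&\approx3.9,& n_a&\approx1.4\times10^5,& m&=1/3,
\end{align}
which corresponds to a mode $c$ squeezed by 4.8~dB. Equation (\ref{finite}) with $\kappa_c=\kappa$ gives $n\approx1.02$, while sideband cooling with the same $n_a$ gives $1.8$. The minimum cost of a pulsed reset is $6.4\times10^7$ photons, or about 8~pJ at 1550~nm.

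These figures count only the light lost from the modes that couple to the microwave field, and they leave out the power consumed by the controller. Imperfections of the controller are part of $\cK_t$, so they cannot invalidate the bounds, although they may prevent a device from reaching them. If the pump heats the microwave reservoir, $N$ should be taken at the operating power.

\section{Conclusion}
I have determined the best cooling, EPR correlations, and quadrature measurements that a cavity electro-optic system with Markovian loss can provide for a given optical dissipation. The saturation of sideband cooling and its down-conversion floor can both be removed, and the value $N/(1+C)$ can be surpassed. The limit that remains, $N-n\le Cn(n+1)$, cannot be overcome by any optical control. Since Eq.~(\ref{single}) is also the radiation-pressure interaction, the same limit governs the cooling of mechanical oscillators.

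\end{document}
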